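# The classification of umbral classical orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Dx^k=\mu_kx^{k-1}$. We determine all operators $D$ and all polynomials $P_n$, orthogonal for a positive measure, such that the $DP_{n+1}$ are again orthogonal. We also obtain the classification for complex quasi-definite functionals, under a tameness condition on $\mu$ that holds throughout Zhedanov's "local" case. Apart from Hahn's solutions, every solution comes from a possibly reducible curve of genus zero or one with an automorphism. The number of components is $1,2,3,4,5,7$ or $8$, and each value occurs.

## 1. Results

Let $\mu_0=0$, $\mu_k\ne0$ for $k\ge1$, and $Dx^k=\mu_kx^{k-1}$. Let $\sigma$ be a quasi-definite functional on $\mathbb C[x]$, with moments $g_k$, $g_0=1$, and monic orthogonal polynomials $P_n$. The pair $(g,\mu)$ is *umbral classical* if the polynomials $Q_n=DP_{n+1}/\mu_{n+1}$ are orthogonal for a quasi-definite functional $\tau$. This property is invariant under the *equivalences* $g_k\mapsto\kappa^kg_k$ and $\mu_k\mapsto ct^k\mu_k$.

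### Previous work

Zhedanov [13] showed that the property is equivalent to an infinite system of algebraic equations. He solved the system when $\mu$ satisfies a second-order linear recurrence, and he found an elliptic solution. He left open the *local* case, in which $\mu$ satisfies a linear recurrence with constant coefficients, already for order three. He also asked for further nonlocal solutions.

The other classifications I know fix the operator or impose extra structure:

- Hahn [8] treated the derivative and the $q$-derivative.
- Chihara [6] treated the case $Q_n=P_n$.
- The Dunkl operator is treated in [3, 7] in the symmetric case and in [4, 12] in the nonsymmetric case. The symmetric $q$-Dunkl case is in [5].
- Zhedanov [14] classified the orthogonal eigenpolynomials of operators that are bidiagonal on monomials, and showed that they are umbral classical.

Here both $g$ and $\mu$ are unknown.

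### Statements

Put
$$\rho_k=\mu_k/\mu_{k+1}.$$
Call the pair *tame* if there is an $m_0$ such that, on each residue class modulo $m_0$, the sequence $\rho$ either is eventually constant or takes each value only finitely often.

Write $[j]=1+q+\dots+q^{j-1}$ and $(a;q)_j=\prod_{i<j}(1-aq^i)$. The number $q\neq0$ is not a root of unity, except that $q=1$ is allowed in (H), (A) and (B4) below. In a formula with index $k$ and period $m$, the symbol $\langle u_j\rangle$ means $u_j$ if $k=mj$, and $1$ if $m\nmid k$.

**Theorem 1.** *Every tame umbral classical pair is equivalent to one of the following.*

**(H)** *$\mu_k=[k]$, and $\sigma$ is classical or $q$-classical in Hahn's sense.*

**(A)** *Genus zero:*
$$g_k=c_k\prod_{0\le i<k/m}\frac{Z_1([i])}{Z_2([i])},\qquad 
\mu_k=t_k\,\langle[j]\rangle\,\frac{\prod_{0\le i<k/m}Z_1([i])}{\prod_{0<i\le k/m}Z_3([i])},$$
*in one of two cases.*

- **(A1)** *$m\in\{1,2,3\}$ and $c_k=t_k=1$.*
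- **(A2)** *$m\in\{2,3,4\}$, $\omega^m=1\neq\omega$, and $c_k=(\omega^k-\omega)/(1-\omega)$. If $\omega=-1$, then $t_k$ is any nowhere zero sequence of period two. Otherwise $t_k=1$.*

*The $Z_i$ are monic of degree one. In (A1) with $m=1$ and in (A2) with $m=2$, they may also equal $1$.*

**(B)** *Genus one: $g_k=E_k(b)/E_0(b)$ and $\mu_k=E_k(b_0)$, in one of four cases.*

- **(B1)** *$m=1$, $b_0=0$, $\vartheta$ is the odd Jacobi theta function, $w$ is not a torsion point, and*
$$E_k(b)=\vartheta(kw-b)/\vartheta(kw-a).$$
- **(B2)** *$\theta\in\{0,\frac12,\frac13,\frac14,\frac25,\frac27,\frac38\}$ has denominator $m$, $b_0=1$, $ab\ne0$, and*
$$E_k(b)=(a/b)^{\lfloor k\theta\rfloor}\Big\langle\frac{1-bq^j}{1-aq^j}\Big\rangle .$$
- **(B3)** *$m=2$, $b_0=1$, $ab\neq0$, and*
$$E_k(b)=\langle1-bq^j\rangle\,\frac{(a;q)_{\lceil k/2\rceil}}{(qb^2/a;q)_{\lfloor k/2\rfloor}} .$$
- **(B4)** *$m\in\{1,2,3,4\}$, $q=s^m$, $b_0=0$, and*
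$$E_k(b)=\langle[j]-b\rangle\,\frac{\prod_{0\le i<k/m}([i]-a)}{\prod_{0<i\le k/m}\big([i]-b-s(a-b)\big)} .$$

*Conversely, each family in (A) and (B) gives a tame umbral classical pair whenever the roots of the $Z_i$, respectively $(a,b)$, avoid a countable union of proper subvarieties.*

The parameter conditions are (N1) and (N2) of §4. Every tame pair outside (H) arises from parameters satisfying them, and all such parameters give umbral classical pairs.

**Theorem 2.** *An umbral classical pair is automatically tame in each of these cases.*

1. *$\sigma$ or $\tau$ is positive definite. Then only (H) and the families with $m\le2$ can occur.*
2. *$\mu$ satisfies a linear recurrence with constant coefficients, of any order.*

Thus the problem is solved for positive measures with no assumption on $D$, and the local problem is solved in every order. I do not know whether a non-tame pair exists when neither functional is positive definite.

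The known examples sit in the list as follows.

- (A1) with $m=1$ contains the Jacobi, Laguerre, Bessel and little $q$-Jacobi functionals. (A2) with $m=2$ contains their symmetrizations.
- (A1) with $m=2$, $q=1$ gives the little $-1$ Jacobi functionals.
- (B1) is Zhedanov's elliptic solution. Its limits are (B2) with $\theta=0$ and (B4) with $m=s=1$.

The main new assertion is that the list is complete. To my knowledge the families with $m\ge3$, and the general members of (B3) and (B4), are also new solutions.

The idea of recovering a curve and an automorphism from a shift structure comes from noncommutative projective geometry [1]. The use of torsion-free sheaves follows the Krichever–Mumford dictionary [10]. No theorem from these works is needed.

## 2. The moment space

Sequences are indexed by $k\ge0$, multiplied termwise, and identified with functionals through their moments. Put
$$(Sf)(k)=f(k+1),\qquad Bf=\rho\cdot Sf,\qquad W=\mathbb C[S]g .$$
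The element $R(S)g$ is the functional $R\sigma$, and we call $\deg R$ its *degree*. Let $W_n$ consist of the elements of degree at most $n$. Let $W^0=\{f\in W:f(0)=0\}$ and $W_n^0=W_n\cap W^0$.

Quasi-definiteness says that evaluation at $0,\dots,n$ is an isomorphism $W_n\to\mathbb C^{n+1}$. The sequence $F_n=P_n(S)g$ vanishes for $k<n$ but not for $k=n$. No nonzero element of $W$ is eventually zero.

**Lemma 3.** *The pair is umbral classical if and only if $B$ maps $W^0$ into itself and raises degrees by exactly one. In that case $W^0$ consists of the sequences $k\mapsto\tau(h\,Dx^k)$, $h\in\mathbb C[x]$.*

This reformulates the criterion of [13].

*Proof.* Given a functional $\tau$, let $\iota(h)$ be the functional $f\mapsto\tau(h\,Df)$. Then $\iota(xh)=B\iota(h)$.

If the $Q_n$ are orthogonal for $\tau$, then $\iota(Q_n)$ kills every $P_j$ except $P_{n+1}$. So it is a nonzero multiple of $F_{n+1}$, which proves the necessity and the last assertion.

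Conversely, define $\tau$ by $\iota(1)=F_1$. Then $\iota(x^j)=B^jF_1$ has degree $j+1$. Hence $\tau(x^jDP_{n+1})$ is zero for $j<n$ and nonzero for $j=n$. ∎

Call a sequence *multi-affine* if it has the form $a(k)=\pi(\rho_k,\dots,\rho_{k+N-1})$, where the polynomial $\pi$ has degree at most one in each variable.

**Lemma 4.** *For an umbral classical pair:*

1. *A multi-affine sequence that is eventually zero is zero.*
2. *If $a,b$ are multi-affine, $\rho\cdot Sa=Sb$ eventually, and $a(0)\ne0$, then $BW\subset W$.*
3. *The sequence $\rho$ is not eventually periodic.*

*Proof.* The operator $f\mapsto a\cdot S^Nf$ is a linear combination of words of length $N$ in $S$ and $B$. Each letter shortens an initial run of zeros by at most one. So Lemma 3 gives $a\cdot S^NF_n\in W$ for $n\ge N$.

(1) These elements are eventually zero, hence zero. Take $n=k+N$ and evaluate at $k$.

(2) By (1), the relation holds for all $k$. The element $f=a\cdot S^NF_N$ lies in $W\setminus W^0$, and $Bf=S(b\cdot S^NF_N)\in W$.

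(3) With eventual period $m$, the product $\rho_k\cdots\rho_{k+m-1}$ is eventually a nonzero constant. By (1) it is constant, contradicting $\rho_0=0$. ∎

## 3. Tameness in the cases of Theorem 2

**The positive case.** Let $\nu$ be a positive measure on $\mathbb R$ with infinite support and finite moments, and let $R\ne0$ be a polynomial. We claim that $\int x^kR\,d\nu\neq0$ for all large $k$ of one parity.

Taking a real or imaginary part, assume that $R$ is real. Let $T\in(0,\infty]$ be the supremum of $|x|$ on the support of $|R|\nu$. Choose $0<T_0<T_1<T$ so that $R$ has no zero with $T_0<|x|<T$. For one parity of $k$, the function $x^kR$ has the same sign on both halves of this region. The integral over $|x|>T_0$ then has modulus at least $cT_1^k$ with $c>0$, while the remaining integral is $O(T_0^k)$. This proves the claim.

Apply it to $\sigma$, or to $\tau$ through Lemma 3. Every nonzero element of $W^0$ is then eventually nonzero on one parity class.

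Suppose $E=\{k:\rho_k=t\}$ is infinite. The operator $B-tS$ maps the span of $F_2,\dots,F_n$ into the elements of $W^0_{n+1}$ that vanish on $E$. The latter space has dimension at most $n+2-|E\cap[0,n+1]|$. For large $n$ there is therefore an $f\ne0$ in the kernel, and $Sf\in W^0$ is supported on $E$.

By Lemma 4(3) there is a $k\ge1$ outside $E$. Then $(B-tS)F_{k+1}$ is a nonzero element of $W^0$ supported off $E$. Consequently:

$$\text{every infinite level set of }\rho\text{ is a parity class, up to a finite set.}\tag{1}$$

So the pair is tame with $m_0=2$.

**The local case.** For large $k$, $\mu_k$ is an exponential polynomial. Choose $m_0$ so that the $m_0$-th powers of its nonzero characteristic roots generate a torsion-free group. The Skolem–Mahler–Lech theorem [9] implies that a nonzero exponential polynomial has finitely many integer zeros if no quotient of distinct roots is a root of unity. Apply this to $\mu_k-t\mu_{k+1}$ on each class modulo $m_0$. Tameness follows.

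## 4. Pairs attached to curves

Let $C$ be a reduced projective curve. Suppose its normalization $X$ has components $X_i$, $i\in\mathbb Z/m$, and $\phi$ is an automorphism of $C$ with $\phi X_i=X_{i+1}$. For a rational function $a$, put $Sa=a\circ\phi$.

A *datum* consists of $(C,\phi)$ together with:

- smooth points $o\in X_0,\ p,\ z,\ z'$, where $o$ has infinite orbit;
- a torsion-free sheaf $\mathcal F_{-1}$, of rank one on each component;
- a bijection $S$ of its rational sections, semilinear over $a\mapsto Sa$, with $S\mathcal F_{-1}=\mathcal F_{-1}(p-z)$;
- a rational function $\rho$, invertible at the singular points, with
$$\operatorname{div}\rho=o+z'-\phi^{-1}o-z.\tag2$$

Put
$$o_k=\phi^ko,\quad p_n=\phi^{-n}p,\quad \mathcal F_n=\mathcal F_{-1}(p_0+\dots+p_n),\quad\mathcal N_n=\mathcal F_n(-o_0-\dots-o_n).$$
Then
$$S\mathcal F_n=\mathcal F_{n+1}(-z),\qquad \rho\, S\big(\mathcal F_n(-o)\big)=\mathcal F_{n+1}(-o-z').\tag3$$

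The datum is *admissible* if:

**(N1)** $H^0(\mathcal N_n)=H^1(\mathcal N_n)=0$ for all $n\ge-1$.

**(N2)** $z\ne o_{n-1}$, $z\neq p_n$, $o\ne p_n$, $z'\ne o_n$ and $z'\ne p_{n+1}$ for all $n\ge1$.

**Proposition 5.** *For an admissible datum, let $g$ span $H^0(\mathcal F_0)$. Then $g_k=(S^kg/g)(o)$ and $\rho_k=\rho(o_k)$ define a tame umbral classical pair.*

*Proof.* By (N1), $h^0(\mathcal F_n)=n+1$, and $g$ vanishes at neither $p$ nor $o$. Since $z\ne p_n$, induction shows that $S^ng$ generates $\mathcal F_n$ at $p_n$. Hence $g,\dots,S^ng$ is a basis of $H^0(\mathcal F_n)$.

For $f\in H^0(\mathcal F_n)$ put $f(k)=(S^kf/g)(o)$. By (N2), $S^k\mathcal F_n$ agrees with $\mathcal F_0$ near $o$. So $f(k)$ is finite, and it is zero exactly when $f$ vanishes at $o_k$. Thus (N1) gives quasi-definiteness, and $W_n^0=H^0(\mathcal F_n(-o))$.

By (2) and (N2), $\rho_0=0$ and $\rho_k\ne0,\infty$ for $k\ge1$. By (3), $BW^0_n\subset W^0_{n+1}$. An element of $W^0$ of degree $n$ generates $\mathcal F_n$ at $p_n$. Its image generates $\mathcal F_{n+1}$ at $p_{n+1}\ne o,z'$, so it has degree $n+1$. Now apply Lemma 3. Tameness holds with $m_0=m$. ∎

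## 5. Reconstruction of the curve

**Proposition 6.** *Every tame umbral classical pair outside (H) comes from an admissible datum with two further properties: $\mathcal End\,\mathcal F_{-1}=\mathcal O_C$, and $(\rho,S\rho,\dots,S^N\rho)$ maps $C$ birationally onto its image for some $N$.*

### Step 1. The function ring

Let $\mathcal G$ be the ring of sequences modulo those that are eventually zero. Then $S$ is an automorphism of $\mathcal G$, and $W\subset\mathcal G$. Let $\mathcal A\subset\mathcal G$ be the algebra generated by the $S^j\rho$, $j\in\mathbb Z$.

Call a subspace of $W$ *large* if it has finite codimension. The operators $S^{\pm1}$ and multiplication by $\rho$ each map a large subspace into $W$. So if $T$ is a power of $S$ or multiplication by an element of $\mathcal A$, then
$$W'\text{ large}\ \Longrightarrow\ \{f\in W':Tf\in W'\}\text{ large}.\tag4$$

For $j\ge0$, let $U_j=\{f\in W:(S^j\rho)f\in W\}$, the product being taken as an actual sequence. Multiplication by $S^j\rho$ preserves degrees on the large subspace $S^{j+1}W^0\subset U_j$. Therefore
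$$(S^j\rho)(U_j\cap W_n)\subset W_n\quad\text{for large }n.\tag5$$

Let $\epsilon$ be the indicator of the classes modulo $m_0$ on which $\rho$ is not eventually constant. It is nonzero by Lemma 4(3). By tameness, $\epsilon\mathcal G$ is a vector space over the rational function field $L=\mathbb C(\rho)$. For any subspace $V\subset W$:
$$\text{if }\rho\text{ maps a subspace of codimension }c\text{ in }V\text{ into }V,\text{ then }\dim_LL\epsilon V\le c.\tag6$$
Indeed, (5) reduces this to finite-dimensional $V$. For $f$ in a basis of the subspace, the relations $\rho\otimes f-1\otimes\rho f$ in $L\otimes V$ are independent, as their leading coefficients in $\rho$ show.

Since $\rho SW^0\subset W$, we get $\dim_LL\epsilon W\le2$. Let $M'$ be the smallest of the spaces $L\epsilon W'$ with $W'$ large. By (4) it is an $\mathcal A$-module. Nonzero polynomials in $S^{\pm m_0}\rho$ act injectively on $M'$, hence bijectively. Using (4) again, we get $S^{m_0}M'=M'$.

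The union of the supports of a basis of $M'$ is therefore a union of classes modulo $m_0$, up to a finite set. By (4), some nonzero $f\in W$ has $\epsilon S^jf\in M'$ for $0\le j<m_0$. As $f$ is not eventually zero, that union is the whole support of $\epsilon$.

Hence the reduced commutative $L$-algebra $K'=L\epsilon\mathcal A$ acts faithfully on $M'$. Commutative algebras of $2\times2$ matrices have dimension at most two, so
$$1\le d:=\dim_LK'\le\dim_LM'\le2 .$$
Thus $K'$ is a product of at most two fields. It is stable under $S^{m_0}$, so its idempotents have period $2m_0$. After shifting, we see that on every class modulo $2m_0$, each element of $\mathcal A$ is either eventually zero or eventually nowhere zero.

The elements of $\mathcal A$ that vanish on the class $i$ therefore form a prime ideal $\mathfrak p_i$. Let $m$ be the least period of $i\mapsto\mathfrak p_i$. The $m$ distinct primes have zero intersection. They are permuted cyclically by $S$, hence incomparable. So the total fraction ring $K\subset\mathcal G$ of $\mathcal A$ is a product of $m$ fields, permuted cyclically by $S$, and $\epsilon K=K'$.

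Thus $K$ is the ring of rational functions on a smooth projective curve $X=\bigsqcup X_i$. The shift is induced by an automorphism $\phi$, and $\rho$ has total degree $d$ on $X$.

### Step 2. If $d=1$, then $BW\subset W$

Suppose first that $m=1$. Then $S\rho$ is a Möbius function of $\rho$. By Lemma 4(1),
$$\alpha\rho_k\rho_{k+1}+\beta\rho_k+\gamma\rho_{k+1}+\delta=0\quad(k\ge0),\qquad\alpha\delta\ne\beta\gamma .$$
If $\beta=0$, this reads $\alpha\mu_k+\gamma\mu_{k+1}+\delta\mu_{k+2}=0$. Then $\mu_k=ct^k[k]$, which is the excluded case (H). If $\beta\ne0$, apply Lemma 4(2) with $a=\alpha\rho+\beta$.

Now let $m\ge2$. Then $\rho$ is nonconstant on a single class $i_0$, and eventually equals some $t_i\neq0$ on each other class $i$. Choose distinct large integers $n_i\equiv i_0\pmod m$ and put
$$a(k)=\prod_{i=1}^{m-1}(\rho_{k+n_i}-t_{i+i_0}).$$
Then $a(0)\ne0$, and $a(k)=0$ for large $k\not\equiv0$. If $i_0\ne0$, the sequence $(\rho-t_0)a$ contradicts Lemma 4(1). So $i_0=0$, and $\rho\cdot Sa=t_{-1}Sa$ eventually. Apply Lemma 4(2).

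### Step 3. Every $U_j$ has codimension at most $d$

Put $W^\flat=W$ if $d=1$, and $W^\flat=W^0$ if $d=2$. Then $U_0\supset SW^\flat$, which has codimension $d$. By (6),
$$L\epsilon W'=M'\text{ has dimension }d\text{ for every large }W'.\tag7$$
In particular $M'$ is free of rank one over $K'$, and it contains every $\epsilon S^jg$, $j\in\mathbb Z$. So $M=\sum_{j\in\mathbb Z}KS^jg$ is free of rank one over $K$.

The definitions give
$$U_{j+1}\supset SU_j+B(U_j\cap W^\flat).$$
If the second summand lay in the first, (6) would give $\dim_LL\epsilon SU_j\le d-1$, contradicting (7). So $U_{j+1}$ strictly contains $SU_j$. The claim follows by induction.

### Step 4. The sheaves

Let $C_N$ be the image of $X$ under $(\rho,\dots,S^N\rho)$ in $(\mathbb P^1)^{N+1}$. For large $N$, the map $X\to C_N$ is birational, and so are both projections $C_{N+1}\to C_N$. The integers $\chi(\mathcal O_{C_N})$ are nondecreasing and bounded by $\chi(\mathcal O_X)$. So both projections are eventually isomorphisms. Fix $N$ beyond that point and put $C=C_N$. Then $\phi$ is an automorphism of $C$.

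Fix a $K$-isomorphism $M\cong K$. Choose $c_0,\dots,c_N\in\mathbb C$ successively, each outside a countable set, so that:

- no $c_j$ is a term of the sequence $\rho$;
- the fibres $Y_j=\{S^j\rho=c_j\}$ are disjoint, and each consists of $d$ distinct smooth points;
- all elements of $W$ are regular on $Y=\bigcup Y_j$, and evaluation $W^0\to\mathbb C^Y$ is onto.

To obtain surjectivity, note that the elements of $W^0$ vanishing on $Y_0,\dots,Y_{j-1}$ form a large subspace. By the $j$-th shift of (7), its image in $S^jK'$ contains a basis over $\mathbb C(S^j\rho)$. Such a basis takes independent values on a general fibre.

Choose $f_y\in W^0$, $y\in Y$, dual to these evaluations. Let $a_j=(S^j\rho-c_j)^{-1}$, as an actual sequence.

Let $n$ be large. By Step 3 and (5), the space $(S^j\rho-c_j)(U_j\cap W_n)$ has codimension at most $d$ in $W_n$. It vanishes on $Y_j$, so it consists of all elements of $W_n$ that vanish on $Y_j$. Thus, for $V=W_n$ or $V=W_n^0$, multiplication by $a_j$ sends the elements of $V$ that vanish on $Y_j$ into $V$. Since the $a_j$ commute, it follows that
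$$\mathbb C[a_0,\dots,a_N]\,V=V+\operatorname{span}\{a_j^if_y:\ 0\le j\le N,\ y\in Y_j,\ i\ge1\}.\tag8$$

The principal parts of the $a_j^if_y$ form a basis of all principal parts along $Y$. So the sum in (8) is direct, and this space of actual sequences embeds in $M$. It is the module of sections of the sheaf $\mathcal O_CV\subset M$ over the affine curve $C\setminus Y$. The kernel and cokernel of the principal part map compute cohomology, so
$$H^0(\mathcal O_CV)=V,\qquad H^1(\mathcal O_CV)=0.$$
Put $\mathcal F_n=\mathcal O_CW_n$ for large $n$.

A polynomial in the $a_j$ that vanishes on $C$ annihilates (8), so it annihilates each actual sequence $F_k$. It therefore vanishes at every index $k$. Hence
$$o_k:=(\rho_k,\dots,\rho_{k+N})\in C,\qquad\phi o_k=o_{k+1}.$$
By Lemma 4(3), the orbit of $o=o_0$ is infinite, so it avoids the finite invariant set of singular points. Number the components so that $o\in X_0$.

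Evaluation at the index $k$ is a module homomorphism from (8) to the residue field at $o_k$. Thus a section that vanishes at $o_k$ has $f(k)=0$. Also $g$ generates $\mathcal F_n$ at $o$, and $f(0)=(f/g)(o)$. Comparing Euler characteristics gives $\mathcal O_CW_n^0=\mathcal F_n(-o)$.

We obtain $\mathcal F_{n+1}=\mathcal F_n+S\mathcal F_n$ and three inclusions of colength one:
$$\mathcal F_n\subset\mathcal F_{n+1},\qquad S\mathcal F_n\subset\mathcal F_{n+1},\qquad\rho\, S\big(\mathcal F_n(-o)\big)\subset\mathcal F_{n+1}(-o).\tag9$$

### Step 5. The quotients lie at smooth points

Write $\tilde{\mathcal F}=\mathcal O_X\mathcal F$, a line bundle on $X$. We have $\tilde{\mathcal F}_n\ne\tilde{\mathcal F}_{n+1}$, since otherwise $W$ would lie in the finite-dimensional space $H^0(\tilde{\mathcal F}_n)$. By degrees, each inclusion $\mathcal F'\subset\mathcal F$ in (9) has $\tilde{\mathcal F}'\ne\tilde{\mathcal F}$. Hence $\mathcal F'=\mathcal F\cap\tilde{\mathcal F}'$, and so
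$$\mathcal End\,\mathcal F_{n+1}\subset\mathcal End\,\mathcal F_n\cap S(\mathcal End\,\mathcal F_n).$$
These sheaves of rings lie between $\mathcal O_C$ and $\mathcal O_X$, so they stabilize to an $S$-invariant one. Replace $C$ by the corresponding partial normalization. For large $n$, all sheaves in (9) now have endomorphism sheaf $\mathcal O_C$.

Let $\mathfrak c$ be the conductor, the largest $\mathcal O_X$-submodule of $\mathcal O_C$. If $\mathcal F/\mathcal F'$ were supported at a singular point, then $\mathfrak c\tilde{\mathcal F}=\mathfrak c\mathcal F\subset\mathcal F'$. The module $\mathfrak c\tilde{\mathcal F}(\tilde{\mathcal F}')^{-1}\supsetneq\mathfrak c$ would then lie in $\mathcal End\,\mathcal F'=\mathcal O_C$, which is impossible.

### Step 6. The datum

We can now write $\mathcal F_{n+1}=\mathcal F_n(p_{n+1})=(S\mathcal F_n)(z_n)$ with smooth points $p_{n+1}\neq z_n$. Computing $\mathcal F_{n+2}$ in two ways gives
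$$z_n+p_{n+2}=z_{n+1}+\phi^{-1}p_{n+1}.$$
Hence $z_n=z$ is constant and $p_n=\phi^{-n}p$ for some $p$. The third inclusion in (9) gives (2), with $\rho$ invertible at the singular points.

Extend the chain downwards by $\mathcal F_{n-1}=\mathcal F_n(-p_n)$. The relations (3) persist. Descending induction gives
$$H^0(\mathcal F_{n-1})\subset W_n\cap S^{-1}W_n=W_{n-1},$$
with equality because $\chi(\mathcal F_{n-1})=n$. So $H^0(\mathcal F_n)=W_n$ for all $n\ge-1$.

A section of $\mathcal N_n$ is an element of $W_n$ vanishing at $0,\dots,n$, hence is zero. Since $\chi(\mathcal N_n)=0$, this proves (N1).

The five inequalities in (N2) follow, in order, from these facts: $F_n(n)\ne0$; $S$ raises degrees; $g$ generates all $\mathcal F_n$, $n\geq 0$, at $o$; $\rho_n\ne0$; and $B$ raises degrees. ∎

## 6. The possible curves

An *$m$-gon* is a cycle of $m$ lines joined at nodes. For $m=1$ it is a nodal cubic.

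An *elliptic $m$-fold curve* (compare [11]) consists of $m$ lines with one point from each identified. Its regular functions $(f_i)$ there are those with equal values and $\sum\lambda_if_i'=0$, where all $\lambda_i\neq0$. For $m=1$ the singularity is a cusp, and for $m=2$ a tacnode.

**Lemma 7.** *The curve in Proposition 6 is of one of two types.*

- *Genus zero: each component is a smooth line containing at most one singular point of $C$, where the only gluing condition is equality of values.*
- *Genus one: $C$ is a smooth elliptic curve, an $m$-gon, or an elliptic $m$-fold curve.*

*Proof.* Let $m=1$. If $d=1$, then $C=\mathbb P^1$. If $d=2$, then $S\rho\notin\mathbb C(\rho)$, because the $S^j\rho$, $j\ge0$, generate $K$. So $(\rho,S\rho)$ maps $C$ birationally onto a curve of bidegree $(2,2)$, and $C$ has arithmetic genus at most one.

Let $m\ge2$. Taking degrees in (2) on each component gives $z\in X_0$ and $z'\in X_{-1}$. So $S^{-i}\rho$ has degree one on $X_i$, has degree $d-1$ on $X_{i-1}$, and is constant on the other components. In particular each component of $C$ is a smooth line.

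If $m=2$, the map $(\rho,S\rho)$ embeds each line as a curve of bidegree at most $(1,1)$. The two images differ. Otherwise $S\rho$ would be the same Möbius function of $\rho$ on both, and the lines would have the same image in every $C_N$. So the lines meet with total multiplicity at most two, as required.

Let $m\ge3$. Consider a singular point with set of branches $I\subset\mathbb Z/m$. For $i\in I$, let $u_i$ be $S^{-i}\rho$ minus its value there. A linear relation among the differentials of the $u_i$ that involves $u_i$ must involve $u_{i+1}$. So they are independent unless $I=\mathbb Z/m$ and $d=2$.

If differentials of local functions span $\mathbb C^I$, taking products shows that equality of values is the only gluing condition. Otherwise $I=\mathbb Z/m$, $d=2$, and the differentials span a hyperplane whose equation has no zero coefficient. The product $u_i^ju_{i+1}$, $j\ge1$, is supported on branch $i$ and has order $j+1$. So the point is an elliptic $m$-fold point.

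Singular points are periodic, hence fixed by the infinite-order Möbius map $\phi^m$. Each line therefore has at most two. A cycle of lines containing $X_i$ must contain $X_{i-1}$, because $S^{-i}\rho$ separates the points of $X_i$. So if there is a cycle, $C$ is an $m$-gon. If there is none, some line, and hence every line, has at most one singular point. ∎

The *multidegree* of $\mathcal F$ is the vector of degrees of $\tilde{\mathcal F}$ on the $X_i$. Let $\mathbf e_i$ be the unit vectors, and let $p\in X_r$ with $1\le r\le m$. The relation $S\mathcal F_{-1}=\mathcal F_{-1}(p-z)$ determines the successive differences of the multidegree of $\mathcal F_{-1}$. Hence $\mathcal N_n$ has multidegree
$$v_n=c\,(1,\dots,1)-\sum_{i=1}^r\mathbf e_i+\sum_{j=0}^n(\mathbf e_{r-j}-\mathbf e_j)\tag{10}$$
for some integer $c$. Note that $v_{n+m}=v_n$.

## 7. Genus zero

Choose a coordinate $y$ on $X_0$ with $o=0$ and $\phi^m(y)=qy+1$. Place the singular point, if there is one, at $\infty$. Then $o_{mj}=[j]$. Put $\infty_i=\phi^i\infty$.

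The sheaf $\mathcal N_n$ consists of the sections of $\tilde{\mathcal N}_n$ whose values at the $\infty_i$ lie in some nonzero subspace $\Lambda$. The vanishing of $H^1$ forces all entries of $v_n$ to be at least $-1$. The vanishing of $H^0$ forces them to be at most $0$ and not all zero. Thus $c=0$ in (10), and:

- If $r\ge3$, then $v_1$ has an entry $-2$, which is impossible.
- If $r=1$, then $v_{-1}=v_1=-\mathbf e_1$, $v_0=-\mathbf e_0$ and $v_2=\mathbf e_{-1}-\mathbf e_1-\mathbf e_2$. So $m\le3$.
- If $r=2$, then $v_{-1}=v_2=-\mathbf e_1-\mathbf e_2$, $v_0=v_1=-\mathbf e_0-\mathbf e_1$ and $v_3=v_2+\mathbf e_{-1}-\mathbf e_3$. So $m\le4$.

Since $\chi(\mathcal N_n)=0$, we have $\dim\Lambda=r$. As $\mathcal End\,\mathcal N_n=\mathcal O_C$, the curve is smooth exactly when $r=m$.

Let $Z_1,Z_2,Z_3$ be the monic linear polynomials vanishing at $z,p_r,\phi z'\in X_0$. Take $1$ instead if the point is $\infty$, which requires $C$ to be smooth. Let $h=Z_1/Z_2$ on $X_0$ and $h=1$ elsewhere.

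The operator $T=h^{-1}S$ preserves $\mathcal F_{r-1}$, which has multidegree zero. It acts on $H^0(\tilde{\mathcal F}_{r-1})\cong\mathbb C^m$ as a weighted cyclic shift, and it preserves the $r$-dimensional subspace $W_{r-1}$. Therefore
$$g_k=c_k\prod_{i<k}h(o_i),\qquad c_k=(T^kg/g)(o),$$
where $c_k$ is a combination of $r$ geometric progressions whose ratios are distinct and have the same $m$-th power. If $r=2$, then $\mathcal F_0$ has degree $-1$ on $X_1$, so $c_1=0$. Up to equivalence, this is the formula for $g_k$ in (A).

By (2), $\rho=u\,\alpha\,S\beta$. Here $u$ is a unit on $C$, the functions $\alpha$ and $\beta$ equal $y/Z_1$ and $Z_3/y$ on $X_0$, and both equal $1$ elsewhere. Each connected component of $C$ contributes to $\Lambda$. So $u$ is constant unless $r=2$ and the even and odd lines form two connected components. In that case the function $(-1)^i$ acts on $W_1$ and anticommutes with $T$, so $\omega=-1$. This gives the formula for $\mu_k$.

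Conversely, start from parameters in (A), with $r=1$ for (A1) and $r=2$ for (A2). If $r=m$, take $C=X$. Otherwise glue all the $\infty_i$, or only those of equal parity when $\omega=-1$. Define $\mathcal F_{r-1}\subset\mathcal O_X$ by letting $\Lambda$ be spanned by $(1)_i$ and, if $r=2$, by $(\omega^i)_i$. Put $Sf=h\cdot(f\circ\phi)$.

By the list above, each $v_n$ equals $-1$ on $r$ consecutive residues and $0$ elsewhere. A vector in $\Lambda$ that vanishes on $r$ consecutive residues is zero. So (N1) always holds. Condition (N2) excludes only countably many affine relations among the roots of the $Z_i$.

## 8. Genus one

These curves are Gorenstein and have $\chi(\mathcal O_C)=0$. Over a one-dimensional Gorenstein ring $R$, fractional ideals are reflexive [2]. If $I:I=R$, then $(II^*)^*=I^{**}:I=R$, so $I$ is invertible. Thus the $\mathcal F_n$ are line bundles.

Since $\mathcal N_n$ has degree zero, (10) gives $mc=r$. Hence $r=m$ and
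$$v_n=\sum_{j=1}^n(\mathbf e_{-j}-\mathbf e_j),\qquad v_{m-1-n}=v_n .$$
Every nonzero $v_n$ therefore occurs with $1\le n<m/2$.

### The bound on $m$

**Elliptic $m$-fold curves.** If $m\ge5$, then $\mathcal N_2$ has degree one on two lines. The sections on these lines that vanish at the singular point form a plane, and only one gluing condition remains. So $H^0(\mathcal N_2)\ne0$.

If $m\le4$, every nonzero $v_n$ equals $\mathbf e_{-1}-\mathbf e_1$. A section then vanishes on $X_1$, hence at the singular point, hence on the lines of degree zero. The derivative condition makes it vanish on $X_{-1}$ too.

**Polygons with $m\ge3$.** The automorphism rotates the cycle. Place $X_j$ at $j\theta\in\mathbb R/\mathbb Z$, where $0<\theta<\frac12$ has denominator $m$.

For $1\le n<m/2$, the entries of $v_n$ are $0$ or $\pm1$. Sections vanish on the lines of degree $-1$. A chain between two consecutive such lines, containing $l$ lines of degree one, contributes $\max(l-1,0)$ to $h^0$. So $H^0(\mathcal N_n)=0$ exactly when the nonzero entries of $v_n$ alternate around the cycle.

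Let $\|j\theta\|$ be the distance from $j\theta$ to $\mathbb Z$. Give it the sign $+$ or $-$ according as the fractional part of $j\theta$ is below or above $\frac12$. The condition is that, for every $n<m/2$, the signs of the first $n$ points alternate along $(0,\frac12)$. So each new point must be a new minimum or maximum, with the sign opposite to its neighbour's. The first point is $(\theta,+)$.

- **$n=2$**, needed if $m\ge5$. The condition is $\theta>\frac14$, and the new point is $(1-2\theta,-)$.
- **$n=3$**, needed if $m\ge7$. For $\theta<\frac13$, the point $(1-3\theta,-)$ is a permitted new minimum. For $\theta>\frac13$, the point $(3\theta-1,+)$ must be the minimum, which means $\theta<\frac25$.
- **$n=4$**, needed if $m\ge9$. For $\theta<\frac13$, the point $(4\theta-1,+)$ is not the maximum, so it must be the minimum, which means $\theta<\frac27$. For $\theta>\frac13$, the new sign must be $-$, which means $\theta>\frac38$.

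If $\frac14<\theta<\frac27$, then $m\ge11$. The fifth point $(5\theta-1,+)$ must be the maximum, but $5\theta-1<1-2\theta$.

If $\frac38<\theta<\frac25$, then $m\ge13$. The sixth point $6\theta-2$ lies between the earlier points $3\theta-1$ and $2-4\theta$, which is not allowed.

Hence $m\le8$, and alternation holds exactly for $\theta=\frac13,\frac14,\frac25,\frac27,\frac38$.

### The formulas

On each of our genus one curves, a line bundle of multidegree $\mathbf e_i$ is $\mathcal O(y)$ for a unique smooth point $y\in X_i$. So $g$ has a single zero $e\in X_0$, and $\gamma_e=Sg/g$ satisfies
$$\operatorname{div}\gamma_e=\phi^{-1}e+z-e-p_1 .$$
The points $e,z$ determine $p$, and they determine $\gamma_e$ up to a constant. Comparison with (2) gives, up to equivalence,
$$g_k=(\gamma_e\cdot S\gamma_e\cdots S^{k-1}\gamma_e)(o),\qquad\mu_{k+1}/\mu_k=\gamma_o(o_k)\quad(k\geq1).\tag{11}$$

On a smooth curve, $\phi$ is translation by a non-torsion point $w$. With $o=0$, $z=a$, $e=b$, we have $\gamma_e=SE/E$ for $E(y)=\vartheta(y-b)/\vartheta(y-a)$. This gives (B1).

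In the other cases, use a coordinate $y$ on $X_0$ and the coordinate $y\circ\phi^i$ on $X_{-i}$, $0\le i<m$.

For a polygon, put the nodes of $X_0$ at $0$ and $\infty$, with $0$ on the positive side. Take $o=1$, $\phi^m(y)=qy$, $z=1/a$ and $e=1/b$. When $m=2$, the automorphism either exchanges the two nodes, which is the rotation $\theta=\frac12$, or fixes both.

For an elliptic $m$-fold curve, take the coordinate of §7, with $z=a$ and $e=b$. Let $\ell_i(f)$ be the coefficient of $1/y$ at $\infty$ in $f\circ\phi^{-i}$ on $X_0$. Then $\ell_{i+m}=q\ell_i$. So a $\phi$-invariant derivative condition has the form $\sum_{i=0}^{m-1}s^{-i}\ell_i=0$ with $s^m=q$.

The divisor and the gluing conditions now determine $\gamma_e$:

| Curve | On $X_0$ | On $X_{-1}$ | Elsewhere |
|---|---|---|---|
| Rotated polygon | $\dfrac{1-ay}{1-by}$ | $\dfrac ab\,\dfrac{1-by}{1-ay}$ | $1$ on the arc $(0,1-\theta)$; $a/b$ on $(1-\theta,1)$ |
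| $2$-gon with fixed nodes | $\dfrac{1-ay}{1-by}$ | $\dfrac{1-by}{1-b^2y/a}$ | |
| Elliptic $m$-fold curve | $\dfrac{y-a}{y-b}$ | $\dfrac{y-b}{y-b-s(a-b)}$ | $1$ |

For $m=1$, multiply the first entry by the second composed with $\phi$. Substitution in (11) gives (B2), (B3) and (B4), up to equivalence.

### Existence

Take any of the curves just found and smooth points $e,z\in X_0$. Define a datum by $\mathcal F_0=\mathcal O(e)$, $Sf=\gamma_e\cdot(f\circ\phi)$ and $\rho=1/\gamma_o$.

We have verified (N1) whenever $v_n\ne0$. When $v_n=0$, it says that the line bundle $\mathcal N_n$ is nontrivial. Using $(e,p)$ as parameters, this excludes one value of $e$ for each $p$ and $n$.

Each inequality in (N2) also fails only on a proper subvariety. This is clear for the first. The other four hold at $e=z=o$, where $p=o$ and $z'=\phi^{-1}o$.

Together with Propositions 5 and 6, Lemma 7 and §7, this proves Theorem 1. ∎

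**End of the proof of Theorem 2.** Suppose one functional is positive definite and $m\ge3$. Then $\rho$ is constant on $X_1$. By (1), $m$ is even and $\rho_k$ is eventually constant for odd $k$. Since now $m\ge4$, $\rho$ is also constant on $X_2$. By (1) again, $\rho_k$ is eventually constant for even $k$. This contradicts Lemma 4(3). ∎

## 9. Two examples

**A solution with a positive measure.** Take (B4) with $m=1$ and $q=1/Q$, where $0<Q<1$. After an affine change of the parameters,
$$g_k=\frac{1-bQ^k}{1-b}\,\frac{(a;Q)_k}{(c;Q)_k},\qquad\mu_k=(1-Q^k)\frac{(a;Q)_k}{(a-1+Q;Q)_k},\qquad c=a-b(1-Q).$$
Put $w_j=a^j(c/a;Q)_j/(Q;Q)_j$. By the $q$-binomial theorem, $\sigma$ is proportional to the measure with mass $1$ at $x=1$ and mass
$$w_j-bw_{j-1}=w_{j-1}\frac{(c-aQ)(1-Q^{j-1})}{(1-Q)(1-Q^j)}$$
at $x=Q^j$, $j\ge1$. For $0<aQ<c<a<1$, this is a positive measure on $\{1,Q^2,Q^3,\dots\}$. The pair is umbral classical for generic parameters in this range.

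**A local solution of order three.** Let $\omega$ be a primitive cube root of unity and $\beta=(1-\omega^2)/3$. Take (A) with $m=3$, $q=1$, $Z_1=y+\beta$, $Z_3=y+\beta-1$ and generic $Z_2$. Then
$$3\mu_k=k+\frac{1-\omega^k}{\omega^2-\omega}.$$
This satisfies a third-order recurrence, the first case left open in [13]. The operator is equivalent to neither a Hahn operator nor the Dunkl operator.

## References

1. M. Artin, J. Tate, M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, The Grothendieck Festschrift I, Birkhäuser, 1990.
2. H. Bass, *On the ubiquity of Gorenstein rings*, Math. Z. 82 (1963).
3. Y. Ben Cheikh, M. Gaied, *Characterization of the Dunkl-classical symmetric orthogonal polynomials*, Appl. Math. Comput. 187 (2007).
4. B. Bouras, Y. Habbachi, *Classification of nonsymmetric Dunkl-classical orthogonal polynomials*, J. Difference Equ. Appl. 23 (2017).
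5. B. Bouras, Y. Habbachi, F. Marcellán, *Characterizations of the symmetric $T_{(\theta,q)}$-classical orthogonal $q$-polynomials*, Mediterr. J. Math. 19 (2022).
6. T. S. Chihara, *Orthogonal polynomials with Brenke type generating functions*, Duke Math. J. 35 (1968).
7. K. Douak, *The symmetric Dunkl-classical orthogonal polynomials revisited*, arXiv:2402.14132.
8. W. Hahn, *Über die Jacobischen Polynome und zwei verwandte Polynomklassen*, Math. Z. 39 (1935); *Über Orthogonalpolynome, die $q$-Differenzengleichungen genügen*, Math. Nachr. 2 (1949).
9. C. Lech, *A note on recurring series*, Ark. Mat. 2 (1953).
10. D. Mumford, *An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related nonlinear equations*, Proc. Int. Symp. Algebraic Geometry, Kyoto, 1977.
11. D. I. Smyth, *Modular compactifications of the space of pointed elliptic curves I*, Compos. Math. 147 (2011).
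12. L. Vinet, A. Zhedanov, *A "missing" family of classical orthogonal polynomials*, J. Phys. A 44 (2011), 085201.
13. A. Zhedanov, *Umbral "classical" polynomials*, arXiv:1403.4014.
14. A. Zhedanov, *Abstract "hypergeometric" orthogonal polynomials*, arXiv:1401.6754.
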